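\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\s}{\sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Non-local parabolic estimates by double counting]{Harnack and H\"older estimates for non-local parabolic equations with critical drift by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Point Estimate, the Oscillation Lemma, the Harnack inequality and the H\"older estimate of Chang-Lara and D\'avila for integro-differential parabolic equations with non-symmetric kernels. The constants are uniform in the order $\s\in[1,2)$. Two applications of Fubini's theorem replace the Alexandroff-Bakelman-Pucci estimate and the covering arguments.
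\end{abstract}
\maketitle

\section{Introduction}

This note concerns the interior regularity of viscosity solutions of
\[
u_t-Iu=f(t),
\]
where $I$ is a fully nonlinear integro-differential operator of order $\s\in[1,2)$. A model for $I$ is an inf-sup of linear operators
\begin{equation}\label{eq:L}
\begin{aligned}
L_{K,b}u(x)&:=(2-\s)\int\delta u(x;h)\frac{K(h)}{|h|^{n+\s}}\,dh+b\cdot Du(x),\\
\delta u(x;h)&:=u(x+h)-u(x)-Du(x)\cdot h\,\chi_{B_1}(h),
\end{aligned}
\end{equation}
with $K$ measurable and bounded between two positive constants. The odd part of $K$ acts as a drift which need not fade at small scales. The difficulty is to obtain estimates that survive as $\s\nearrow2$, since these contain the theorem of N. Krylov and M. Safonov \cite{KS}.

The first such estimates were obtained by L. Caffarelli and L. Silvestre \cite{CS} for elliptic equations with even kernels. L. Silvestre \cite{Si} treated parabolic equations of order one with drift. H. Chang-Lara and G. D\'avila proved uniform parabolic estimates for even kernels in \cite{CD1}, and for the operators \eqref{eq:L} in \cite{CD}. The proof in \cite{CD} uses the parabolic convex envelope, a covering of the contact set, barriers built from the limit $\s\nearrow2$, and a dyadic decomposition with stacked boxes.

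The most economical proof of the Point Estimate that we know is due to R. Schwab and L. Silvestre \cite{SS}. It replaces the convex envelope by an inf-convolution, and it applies to a larger class of kernels, which we do not consider. It still selects a dyadic ring at each contact point and covers the contact set, and it then iterates by means of the crawling ink spots theorem. For second order equations, C. Mooney \cite{Mo} and A. Sen \cite{Se} avoid coverings by applying the area formula to envelopes, and \cite{LMMNSZ} presents an entropy method for the adjoint equation. Those arguments use the second order structure of the equation.

The present proof rests on two observations.
\begin{enumerate}
\item The quantity controlled by the equation at a contact point is an average over radii, with respect to the measure $(2-\s)r^{1-\s}dr$, whose mass does not degenerate. We integrate over all contact points \emph{before} choosing the radius. A single radius then serves for half of them, and Fubini's theorem does the work of the covering.
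\item Near each point of $\{u>s\}$ there is a piece of $\{s<u\le Ms\}$ whose size is comparable to its distance from $\{u\le s\}$. A second use of Fubini's theorem then gives the decay of the distribution, without stacks or ink spots.
\end{enumerate}
We need no envelope, area formula, covering argument or regularization of $u$, and all the orders are treated at once. Apart from Fubini's theorem, the only results taken for granted are Lebesgue's theorem on monotone functions, the a.e.\ differentiability of convex functions, and the Vitali-Carath\'eodory theorem.

The remaining ingredients have precedents. Following a contact value in time and integrating its derivative comes from \cite{Si,SS}. Forward paraboloids stopped at their first contact were used by Y. Wang \cite{Wa}, after O. Savin \cite{Sa}. A shrinking boundary layer is discarded in a similar way in \cite{Mo,Se}. The profile $(1-|x|^2)^q$ is a classical barrier. The arguments in the last two sections are the usual ones from \cite{CC,CS,CD}.

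Two statements in the August 2014 version of \cite{CD} are false as printed, and we prove corrected forms. The Point Estimate needs a waiting time (Remark \ref{rmk:gap}). The H\"older estimate needs $L^p$ norms in time with $p>1$, instead of $L^1$ norms (Remark \ref{rmk:p}). The Oscillation Lemma and the Harnack inequality are obtained as stated there, including the rates at the boundary and the $L^1$ norms in time.

Section \ref{sec:prelim} fixes the operators and the notion of solution. Section \ref{sec:qual} contains a comparison principle and a barrier. The two observations above are carried out in Sections \ref{sec:abp} and \ref{sec:pe}. The Oscillation Lemma and the Harnack inequality follow in Section \ref{sec:harnack}, and the H\"older estimate in Section \ref{sec:reg}.

\section{Preliminaries}\label{sec:prelim}

Fix $\s\in[1,2)$, $0<\lambda\le\Lambda$ and $\beta\geq0$. A constant is \emph{universal} if it depends only on $n,\lambda,\Lambda,\beta$. No constant denoted by $c$ or $C$ depends on $\s$. For $X=(x,t)$ and $Y=(y,\tau)$ we write
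\[
Q_r(X):=B_r(x)\times(t-r^\s,t],\qquad \dist(X,Y):=\max(|x-y|,|t-\tau|^{1/\s}),
\]
and $Q_r:=Q_r(0,0)$. Since $\s\ge1$, $\dist$ is a metric. Tails are measured by
\[
\|g\|_\w:=\int_{\R^n}|g|\,\w,\qquad \w(z):=\min(1,|z|^{-n-\s}).
\]
If $|x|\le R$ and $0<r\le1$, then
\begin{equation}\label{eq:weight}
|z-x|^{-n-\s}\ge c_R\,\w(z),\qquad\text{and}\qquad |z-x|^{-n-\s}\le C_R\,r^{-n-\s}\w(z)\ \text{ when }|z-x|\ge r.
\end{equation}

\subsection{Non-local operators and scaling}
For $0<r\le1$, a change of variables gives
\[
r^\s(L_{K,b}u)(rx)=L_{K(r\cdot),b_r}[u(r\cdot)](x),\qquad b_r:=r^{\s-1}\Big(b-(2-\s)\int_{B_1\setminus B_r}\frac{hK(h)}{|h|^{n+\s}}\,dh\Big).
\]

\begin{definition}
Let $\cL_0$ be the family of operators \eqref{eq:L} with $\lambda\le K\le\Lambda$ and $|b_r|\le\beta$ for all $r\in(0,1]$. Set $\cM^-u:=\inf_{L\in\cL_0}Lu$ and $\cM^+u:=\sup_{L\in\cL_0}Lu$.
\end{definition}

In \cite{CD} the integral in $b_r$ has the opposite sign. Either condition gives $|b|\le\beta$, so that family is contained in ours with $3\beta$ in place of $\beta$. Rescaling by $r\le1$ maps $\cL_0$ into itself, hence
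\begin{equation}\label{eq:scaling}
\cM^-[u(r\cdot)](x)\le r^\s(\cM^-u)(rx).
\end{equation}
We have $|L\varphi|\le C\|\varphi\|_{C^2(\R^n)}$ for $L\in\cL_0$, with $C$ universal. If $g\ge0$ vanishes near $x$, then
\begin{equation}\label{eq:ell}
\lambda\cE_x(g)\le Lg(x)\le\Lambda\cE_x(g),\qquad\text{where}\quad\cE_x(g):=(2-\s)\int\frac{g(x+h)}{|h|^{n+\s}}\,dh.
\end{equation}

\subsection{Viscosity solutions}
Let $\Omega\subset\R^n$ be open and $J=(t_-,t_+]$. Throughout, $f:J\to[0,\infty)$ is integrable.

\begin{definition}\label{def:visc}
Let $u:\R^n\times J\to\R$ be measurable and lower semicontinuous in $\Omega\times J$, with $\|u^-(t)\|_\w<\infty$ for each $t$. We say that $u_t-\cM^-u\ge-f$ in $\Omega\times J$ if the following holds. Whenever $(x,t)\in\Omega\times J$ and $\varphi\in C^2_xC^1_t$ satisfies $\varphi\le u$ in some $Q_\rho(x,t)$, with equality at $(x,t)$, we have for all small $\rho$
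\[
\varphi_t(x,t)-\cM^-v_\rho(x)\ge-f(t),\qquad v_\rho:=\varphi(\cdot,t)\chi_{B_\rho(x)}+u(\cdot,t)\chi_{B_\rho(x)^c}.
\]
If $f=0$ we call $u$ a \emph{supersolution}. We say that $u_t-\cM^+u\le f$ if $-u$ satisfies the inequality above.
\end{definition}

These test functions are among those of \cite{CD}, so the definition there implies this one. A solution of $u_t-Iu=f$, with $I$ uniformly elliptic with respect to $\cL_0$ and $I0=0$, satisfies both inequalities with $|f|$ in place of $f$. By \eqref{eq:scaling}, the inequalities pass to $u(x_0+rx,t_0+r^\s t)$ for $r\le1$, with right-hand side $r^\s f(t_0+r^\s t)$.

\begin{lemma}\label{lem:basic}
Let $u_t-\cM^-u\ge-f$ in $\Omega\times J$.
\begin{enumerate}
\item[(a)] Suppose that $f=0$, that $\varphi\in C^2_xC^1_t$ is bounded, and that $\varphi\le u$ in $\R^n\times(t-\rho,t]$ with equality at $(x,t)\in\Omega\times J$. Then
\[
(\varphi_t-\cM^-\varphi)(x,t)\ge\lambda\cE_x\big((u-\varphi)(\cdot,t)\big).
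\]
\item[(b)] For each $\delta>0$ there is a continuous $G:J\to[0,\delta+\int_Jf]$ such that $u+G(t)$ is a supersolution in $\Omega\times J$.
\item[(c)] Let $\Omega\subset B_R$ and $r\le1$. Suppose that $w(z,t)=u(z,t)$ whenever $z$ is at distance less than $r$ from $\Omega$, and that $\|(w-u)(t)\|_\w$ is finite and integrable on $J$. Then
\[
w_t-\cM^-w\ge-f-C_R(2-\s)r^{-n-\s}\|(w-u)^+(t)\|_\w\quad\text{in }\Omega\times J.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), write $v_\rho=\varphi+(u-\varphi)\chi_{B_\rho(x)^c}$, use \eqref{eq:ell} and let $\rho\to0$. Part (c) follows from \eqref{eq:ell} and \eqref{eq:weight}, because the functions $v_\rho$ built from $w$ and from $u$ differ by $w-u$.

For (b), the Vitali-Carath\'eodory theorem \cite[Theorem 2.25]{Ru} provides a lower semicontinuous $g\ge f$ with $\int_Jg\le\delta+\int_Jf$. Let $G(t):=\int_{t_-}^tg$, and let $\varphi$ touch $u+G$ from below at $(x,t)$. If $\ell<f(t)$, then $G(s)\le G(t)-\ell(t-s)$ for $s<t$ close to $t$. So $\varphi(z,s)-G(t)+\ell(t-s)$ touches $u$ from below at $(x,t)$. This gives $\varphi_t-\cM^-v_\rho\ge\ell-f(t)$, with $v_\rho$ built from $\varphi$ and $u+G$. The left side does not increase as $\rho$ decreases, so the range of admissible $\rho$ does not depend on $\ell$. Let $\ell\nearrow f(t)$.
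\end{proof}

\section{Qualitative Properties}\label{sec:qual}

\subsection{Comparison Principle}
We compare $u$ with a smooth subsolution, and keep the term that is usually thrown away.

\begin{lemma}\label{lem:comp}
Let $u\ge0$ be a supersolution in $\Omega\times J$ and $[t_0,t_1]\subset J$. Let $\varphi\in C^2_xC^1_t(\R^n\times[t_0,t_1])$ be bounded. Suppose that $\{\varphi>0\}$ has compact closure in $\Omega\times[t_0,t_1]$ and that $\varphi_t\le\cM^-\varphi$ in $\{\varphi>0\}$. Set
\[
a(t):=\sup_{\R^n}(\varphi-u)(\cdot,t),
\]
and assume that $a(t_1)>0$. Then $a$ is non-increasing and the supremum is attained at every time. For a.e.\ $t$, every maximizer $x$ satisfies
\begin{equation}\label{eq:comp}
\lambda\cE_x\big(u(\cdot,t)-\varphi(\cdot,t)+a(t)\big)\le-a'(t).
\end{equation}
In particular $\int_{t_0}^{t_1}(-a')\le a(t_0)\le\sup\varphi$.
\end{lemma}

\begin{proof}
As $u\ge0$, the function $\varphi-u$ can be positive only in $\{\varphi>0\}$. Hence $a^+$ is upper semicontinuous, and the supremum is attained when it is positive. Let $t>t_0$ with $a(t)>0$, and let $x$ be a maximizer. Suppose that, for some $\ell\in\R$,
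\[
a(s)\le a(t)+\ell(t-s)\quad\text{for all $s<t$ close to $t$}.
\]
Then $\varphi(z,s)-a(t)-\ell(t-s)$ lies below $u$ and touches it at $(x,t)$. Lemma \ref{lem:basic}(a) gives
\begin{equation}\label{eq:slope}
\ell\ge\lambda\cE_x\big(u(\cdot,t)-\varphi(\cdot,t)+a(t)\big)\ge0.
\end{equation}

Suppose that $t''<t'$, $a(t')>0$ and $a(t'')<a(t')$. For small $\delta>0$, the maximum of $a^+(t)-\delta t$ on $[t'',t']$ is attained at some $t>t''$ with $a(t)>0$. There we may take $\ell=-\delta$, which contradicts \eqref{eq:slope}. Since $a(t_1)>0$, it follows that $a$ is positive and non-increasing. Where $a$ is differentiable, \eqref{eq:slope} holds for all $\ell>-a'(t)$, and this is \eqref{eq:comp}.
\end{proof}

\subsection{Barriers}

\begin{lemma}\label{lem:bump}
For each $A\ge1$ there are $q\ge3$ and $N_0>0$, depending only on $A$ and universal constants, such that $\psi(x):=((1-|x|^2)^+)^q$ satisfies
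\[
\cM^-\psi\ge A|D\psi|-N_0\psi\quad\text{in }B_1.
\]
\end{lemma}

\begin{proof}
Let $F(s):=(s^+)^q$, $d:=1-|x|^2\in(0,1]$ and $k:=-2x\cdot h-|h|^2$. For $|h|<1$,
\[
\delta\psi(x;h)=\big[F(d+k)-F(d)-F'(d)k\big]-qd^{q-1}|h|^2.
\]
The bracket is non-negative by convexity. If $|x|\ge1/2$, $|h|\le1/4$ and $-x\cdot h\ge|x||h|/2$, then $k\ge|h|/4$. Since $F''$ is non-decreasing, the bracket is then at least $q(q-1)d^{q-2}|h|^2/32$. For $|h|\ge1$ we have $\delta\psi\ge-d^q$. Finally $|D\psi|\le2qd^{q-1}$. Integrating, and using $d\le1$, we get for every $L\in\cL_0$
\[
L\psi(x)-A|D\psi(x)|\ge qd^{q-1}\big(c(q-1)\chi_{\{|x|\ge1/2\}}-CA\big),
\]
with $c,C$ universal. Choose $q$ with $c(q-1)\ge CA$. This settles the case $|x|\ge1/2$. For $|x|<1/2$, use $d^{q-1}\le2\psi(x)$.
\end{proof}

\begin{lemma}\label{lem:prop}
Let $A\ge1$, and suppose that
\[
0<2r_0\le r_1\le1,\qquad|x_1-x_0|\le Ar_1,\qquad A^{-1}r_1^\s\le t_1-t_0\le Ar_1^\s.
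\]
Let $u\ge0$ be a supersolution in $B_R\times J$, where $B_R\supset\bar B_{r_0}(x_0)\cup\bar B_{r_1}(x_1)$ and $J\supset[t_0,t_1]$. Then
\begin{align}
\inf_{B_{r_0}(x_0)}u(\cdot,t_0)&\le(r_1/r_0)^N\,u(x_1,t_1),\label{eq:prop}\\
(2-\s)\int_{t_0}^{t_1}\|u(t)\|_\w\,dt&\le C(r_1/r_0)^N\,u(x_1,t_1).\label{eq:tail}
\end{align}
Here $N$ depends only on $A$ and universal constants, and $C$ also on $R$.
\end{lemma}

\begin{proof}
Let $r(t)^\s$ be the affine function of $t$ that goes from $r_0^\s$ at $t_0$ to $r_1^\s$ at $t_1$. Then $r'=\kappa r^{1-\s}$ for a constant $\kappa\in[1/(4A),A]$. Let $e:=(x_1-x_0)/(r_1-r_0)$, so that $|e|\le2A$, and let $\gamma:=x_0+(r-r_0)e$. By convexity $\bar B_r(\gamma)\subset B_R$. Take $\psi,N_0$ from Lemma \ref{lem:bump} with $3A^2$ in place of $A$, and put $N:=4AN_0$. For any $k>(r_1/r_0)^Nu(x_1,t_1)$, define
\[
\varphi(x,t):=k(r_0/r)^N\psi(z),\qquad z:=(x-\gamma)/r.
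\]
Where $\varphi>0$, Lemma \ref{lem:bump} and \eqref{eq:scaling} give
\[
\varphi_t=k(r_0/r)^Nr^{-\s}\kappa\big(-N\psi(z)-(z+e)\cdot D\psi(z)\big)\le k(r_0/r)^Nr^{-\s}\cM^-\psi(z)\le\cM^-\varphi.
\]
Also $\varphi(x_1,t_1)>u(x_1,t_1)$, so Lemma \ref{lem:comp} applies. Since $a(t_0)>0$, we have $u<\varphi\le k$ somewhere in $B_{r_0}(x_0)\times\{t_0\}$. This proves \eqref{eq:prop}. By \eqref{eq:comp} and \eqref{eq:weight}, $-a'(t)\ge c(2-\s)(\|u(t)\|_\w-Ck)$ for a.e.\ $t$. Integrating in $t$ gives \eqref{eq:tail}.
\end{proof}

\section{A substitute for the Alexandroff-Bakelman-Pucci estimate}\label{sec:abp}

The next result turns the value of a supersolution at one point into information in measure.

\begin{theorem}\label{thm:measure}
There are universal $M>1$ and $\mu>0$ with the following property. If $u\ge0$ is a supersolution in $Q_\rho(X)$, with $\rho\le1$, and $u(X)\le k$ for some $k>0$, then
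\[
|\{u\le Mk\}\cap Q_\rho(X)|\ge\mu\rho^{n+\s}.
\]
\end{theorem}

\begin{proof}
By scaling we may take $X=(0,0)$ and $\rho=k=1$.

\textbf{Step 1: Contact points.} Fix $\zeta\in C_c^\infty(B_2)$ with $0\le\zeta\le1$ and $\zeta=1$ in $B_1$. For $p\in B_1$ and $t\in[-\tau,0]$, let
\[
\varphi_p(x,t):=\zeta(x)\big(2-8|x|^2+p\cdot x-t/\tau\big).
\]
Then $\varphi_p\le4$. The function $\varphi_p$ is positive only for $|x|<3/4$, where $\partial_t\varphi_p=-1/\tau$. The norm $\|\varphi_p(\cdot,t)\|_{C^2}$ is bounded independently of $\tau$. So we can fix a universal $\tau\in(0,1)$ for which $\partial_t\varphi_p\le\cM^-\varphi_p$ in $\{\varphi_p>0\}$. As $\varphi_p(0,0)>u(0,0)$, Lemma \ref{lem:comp} applies to
\[
a(p,t):=\max_{|x|\le3/4}\big(\varphi_0(x,t)+p\cdot x-u(x,t)\big).
\]
This function is upper semicontinuous, and convex in $p$. Hence, for a.e.\ $(p,t)$, the maximizer is unique and equals $x(p,t):=D_pa(p,t)$, which is a measurable function. The gap
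\[
w_{p,t}(z):=u(z,t)-\varphi_p(z,t)+a(p,t)
\]
is non-negative and vanishes at $x(p,t)$.

\textbf{Step 2: One radius.} For $0<r<1/4$ let
\[
g_r(p,t):=r^{-n-2}\int_{B_r(x(p,t))}w_{p,t}(z)\,dz.
\]
Since $\int_{|h|}^\infty r^{-n-\s-1}dr\le|h|^{-n-\s}$, we have
\[
\int_0^{1/4}g_r(p,t)\,(2-\s)r^{1-\s}dr\le\cE_{x(p,t)}(w_{p,t}).
\]
By \eqref{eq:comp}, the right side is at most $-\partial_ta(p,t)/\lambda$. Integrating in $t$ and $p$,
\[
\int_0^{1/4}\Big(\int_{B_1}\int_{-\tau}^0g_r(p,t)\,dt\,dp\Big)(2-\s)r^{1-\s}dr\le\frac{4|B_1|}{\lambda}.
\]
The measure $(2-\s)r^{1-\s}dr$ gives mass $4^{\s-2}\ge1/4$ to $(0,1/4)$. So there is one radius $r$, fixed from now on, for which $\iint g_r\le16|B_1|/\lambda$. By Chebyshev's inequality there is a universal $A$ such that
\[
S:=\{(p,t)\in B_1\times(-\tau,0):g_r(p,t)\le A\}\quad\text{has}\quad|S|\ge\tau|B_1|/2.
\]
We have no lower bound on $r$, but it will cancel.

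\textbf{Step 3: Nearby contact points have nearby slopes.} Let $(p,t),(p',t)\in S$, with contact points $x,x'$. We claim that
\begin{equation}\label{eq:lip}
|x-x'|\le r/2\quad\Longrightarrow\quad|p-p'|\le Cr.
\end{equation}
In $B_1$, the function $w_{p,t}-w_{p',t}$ is affine with slope $p'-p$. It is non-negative at $x'$ and lies below $w_{p,t}$. Therefore $w_{p,t}(z)\ge((p'-p)\cdot(z-x'))^+$ in $B_1$. Integrating over $B_{r/2}(x')\subset B_r(x)\subset B_1$ gives $Ar^{n+2}\ge c|p-p'|r^{n+1}$, as claimed.

\textbf{Step 4: Double counting.} If $(p,t)\in S$, the integral of $w_{p,t}$ over $B_{r/4}(x(p,t))$ is at most $Ar^n$. Also $u\le w_{p,t}+4$. Hence $u(\cdot,t)\le M$ on at least half of that ball, for a universal $M$. Consider
\[
\Sigma:=\{(p,t,z):(p,t)\in S,\ z\in B_{r/4}(x(p,t)),\ u(z,t)\le M\}.
\]
Integrating first in $z$, we get $|\Sigma|\ge cr^n|S|$. On the other hand, for fixed $(z,t)$ the slopes $p$ with $(p,t,z)\in\Sigma$ form a set of diameter at most $Cr$, by \eqref{eq:lip}. Thus
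\[
cr^n|S|\le|\Sigma|\le Cr^n|\{u\le M\}\cap Q_1|.\qedhere
\]
\end{proof}

\section{Point Estimate}\label{sec:pe}

Given $\eta\in(0,1)$ and $R,T\in(\eta,1/\eta]$, let
\begin{equation}\label{eq:U}
U:=B_R\times(-T,0],\qquad U^-:=B_R\times(-T,-\eta],\qquad|x_0|\le R-\eta.
\end{equation}

\begin{theorem}[Point Estimate]\label{thm:pe}
Let $u\ge0$ satisfy $u_t-\cM^-u\ge-f$ in $U$, and set $H:=u(x_0,0)+\int_{-T}^0f$. Then, for every $s>0$,
\[
|\{u>s\}\cap U^-|\le C(H/s)^\e,\qquad\text{and}\qquad(2-\s)\int_{-T}^0\|u(t)\|_\w\,dt\le CH.
\]
The constants $\e\in(0,1]$ and $C$ depend only on $n,\lambda,\Lambda,\beta$ and $\eta$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:basic}(b) and homogeneity, we may assume that $f=0$ and $u(x_0,0)\le1$, and prove the bounds with $H=1$.

\textbf{Step 1: Small values are never far away.} Apply Lemma \ref{lem:prop} with final point $(x_0,0)$, $r_1=\eta/2$ and $A=4/\eta^3$. The tail bound follows from \eqref{eq:tail}, with initial ball $B_{\eta/4}(x_0)$ and $t_0\searrow-T$. From \eqref{eq:prop} we get
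\begin{equation}\label{eq:dense}
\inf_{B_\delta(y)}u(\cdot,t)<\delta^{-N}\qquad\text{if }\ \delta\le\eta/4,\ \ \bar B_\delta(y)\subset B_R,\ \ t\in(-T,-\eta].
\end{equation}

\textbf{Step 2: Intermediate values.} Let $s\ge s_0:=(4/\eta)^N$ and $\delta:=s^{-1/N}$. For a universal $M_1>1$ chosen below, let
\[
Z:=\{u\le s\}\cap U^-,\qquad W:=\{s<u\le M_1s\}\cap U^-,\qquad d(X):=\dist(X,Z).
\]
By lower semicontinuity, $d>0$ on $W$. Let $Y=(y,\tau)\in U^-$ satisfy
\begin{equation}\label{eq:Y}
u(Y)>s,\qquad|y|<R-3\delta,\qquad\tau+\delta^\s\le-\eta.
\end{equation}
We claim that
\begin{equation}\label{eq:whitney}
\int_W\frac{\chi_{\{\dist(X,Y)\le16d(X)\}}}{d(X)^{n+\s}}\,dX\ge c.
\end{equation}

By \eqref{eq:dense} and lower semicontinuity, there is a least $\rho\in(0,\delta]$ such that $Z$ contains a point $X_1=(x_1,\tau+\rho^\s)$ with $|x_1-y|\le\rho$. Thus $u>s$ in the paraboloid
\[
P:=\{(x,t):|x-y|^\s\le t-\tau<\rho^\s\}\subset U^-.
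\]
Use \eqref{eq:prop} with final point $X_1$, $r_1=\rho$, $r_0=\rho/8$ and $A=2$. It gives a point $X_2\in B_{\rho/8}(y)\times\{\tau+\rho^\s/2\}$ with $u(X_2)\le C_0s$, where $C_0$ is universal. Set $M_1:=C_0M$. By Theorem \ref{thm:measure},
\[
V:=\{u\le M_1s\}\cap Q_{\rho/8}(X_2)\quad\text{has}\quad|V|\ge c\rho^{n+\s}.
\]
Each $X=(x,t)\in V$ satisfies $|x-y|<\rho/4$ and $\frac38\rho^\s<t-\tau\le\frac12\rho^\s$. A point $(x',t')$ within distance $\rho/16$ of $X$ therefore satisfies $|x'-y|<\frac5{16}\rho$ and $\frac5{16}\rho^\s<t'-\tau<\rho^\s$, so it belongs to $P$. It follows that $V\subset W$ and that, for $X\in V$,
\[
\rho/16\le d(X)\le\dist(X,X_1)\le2\rho,\qquad\dist(X,Y)\le\rho\le16d(X).
\]
The integrand in \eqref{eq:whitney} is then at least $(2\rho)^{-n-\s}$ on $V$, which proves the claim.

\textbf{Step 3: Double counting.} Integrate \eqref{eq:whitney} over the points $Y$ that satisfy \eqref{eq:Y}. For fixed $X$, the set $\{Y:\dist(X,Y)\le16d(X)\}$ has measure at most $Cd(X)^{n+\s}$. So those points $Y$ have measure at most $C|W|$. The last two conditions in \eqref{eq:Y} exclude a part of $U^-$ of measure at most $C\delta$. Writing $m(s):=|\{u>s\}\cap U^-|$, we obtain, for some $C_1>1$,
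\[
m(s)\le C_1\big(m(s)-m(M_1s)\big)+Cs^{-1/N}\qquad(s\ge s_0).
\]
Choose $\e\le\min(1,1/N)$ so small that $\theta:=(1-1/C_1)M_1^\e<1$. Then
\[
(M_1s)^\e m(M_1s)\le\theta\,s^\e m(s)+C\qquad(s\ge s_0).
\]
Since $s^\e m(s)\le C$ for $s\le M_1s_0$, induction gives $s^\e m(s)\le C$ for all $s$.
\end{proof}

\begin{remark}\label{rmk:gap}
In \cite[Section 5]{CD} the equation holds in $B_2\times(-1,1]$, the distribution is measured in $B_1\times(-1,0]$, and the infimum is taken over $B_1\times(0,1]$. Theorem \ref{thm:pe} gives that statement with the infimum over $B_1\times(\eta,1]$, for any $\eta\in(0,1/2]$.

For $\eta=0$ it cannot hold uniformly in $\s$. Let $p_\s$ be the heat kernel of $L_{\lambda,0}$, extended by zero to $t\le0$, and fix $|x_1|=1/2$. The function $p_\s(x,t+\delta)/p_\s(x_1,\delta)$ is a non-negative supersolution, and its infimum over $B_1\times(0,1]$ is at most one. As $\s\nearrow2$, $p_\s$ converges to a Gaussian kernel. The limiting quotient exceeds $ce^{c/\delta}$ on a subset of $B_1\times(-\delta,0]$ of measure $c\delta^{1+n/2}$. A uniform estimate would give $\delta^{1+n/2}\le Ce^{-c\e/\delta}$, which fails for small $\delta$.
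\end{remark}

\section{Oscillation Lemma and Harnack Inequality}\label{sec:harnack}

Both results are cases of the following lemma.

\begin{lemma}\label{lem:sup}
Let $\e,\rho\in(0,1]$, and let $u_t-\cM^+u\le f$ in $Q_\rho(X_0)\subset B_R\times\R$, where $X_0=(x_0,t_0)$. Suppose that
\[
|\{u>s\}\cap Q_\rho(X_0)|\le s^{-\e}\ \text{ for all }s>0,\qquad\int_{t_0-\rho^\s}^{t_0}\big(f+(2-\s)\|u^+(t)\|_\w\big)\,dt\le1.
\]
Then $u(X_0)\le C\rho^{-(n+\s)/\e}$, where $C$ depends only on $\e$, $R$ and universal constants.
\end{lemma}

\begin{proof}
Assume that $u(X_0)>0$. Let $N:=(n+\s)/\e$ and $d(X):=\rho/2-\dist(X,X_0)$. Let $X_1$ maximize $d^Nu^+$ over the closure of $Q_{\rho/2}(X_0)$, and write $u_1:=u(X_1)>0$. With $M$ from Theorem \ref{thm:measure}, fix $\theta\in(0,1/4)$ such that $(1-2\theta)^{-(n+2)/\e}\le1+1/(4M)$, and let $r:=\theta d(X_1)$. In $Q_{2r}(X_1)$ we have $d\ge(1-2\theta)d(X_1)$, so
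\[
u\le k:=\Big(1+\frac1{4M}\Big)u_1\quad\text{in }Q_{2r}(X_1).
\]
The function $w:=(k-u)^+$ equals $k-u$ there, and $0\le w-(k-u)\le u^+$ everywhere. By Lemma \ref{lem:basic}(c) and (b), $w+G(t)$ is a supersolution in $Q_r(X_1)$ for some $G$ with $0\le G\le C_1r^{-n-\s}$.

Either $u_1\le4MC_1r^{-n-\s}$, or $(w+G)(X_1)\le u_1/(2M)$. In the second case, Theorem \ref{thm:measure} shows that $w\le u_1/2$, and so $u>u_1/2$, on a subset of $Q_r(X_1)$ of measure at least $\mu r^{n+\s}$. Then $\mu r^{n+\s}\le(u_1/2)^{-\e}$. In both cases $u_1\le Cr^{-N}$, and hence
\[
(\rho/2)^Nu(X_0)\le d(X_1)^Nu_1\le C\theta^{-N}.\qedhere
\]
\end{proof}

\begin{theorem}[Oscillation Lemma]\label{thm:osc}
Let $\rho\le1$, and let $u_t-\cM^+u\le f$ in $Q_\rho(x,t)\subset B_R\times\R$. Then
\[
u(x,t)\le C\rho^{-n-\s}\int_{t-\rho^\s}^t\big(\|u^+(s)\|_\w+f(s)\big)\,ds,
\]
where $C$ depends only on $R$ and universal constants.
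\end{theorem}

\begin{proof}
Divide $u$ by a large multiple of the integral, or by an arbitrary positive number if the integral vanishes. Since $\w\ge c_R$ in $B_R$, Chebyshev's inequality gives the hypotheses of Lemma \ref{lem:sup} with $\e=1$.
\end{proof}

\begin{theorem}[Harnack Inequality]\label{thm:harnack}
Let $U$, $U^-$ and $x_0$ be as in \eqref{eq:U}, and let $\e$ be as in Theorem \ref{thm:pe}. Suppose that $u\ge0$ satisfies
\[
u_t-\cM^+u\le f,\qquad u_t-\cM^-u\ge-f\qquad\text{in }U.
\]
Then, for $(x,t)\in U^-$ and $\rho:=\min(1,R-|x|,(t+T)^{1/\s})$,
\[
u(x,t)\le C\rho^{-(n+\s)/\e}\Big(u(x_0,0)+\int_{-T}^0f\Big),
\]
where $C$ depends only on $n,\lambda,\Lambda,\beta$ and $\eta$.
\end{theorem}

\begin{proof}
We have $Q_\rho(x,t)\subset U^-$. Let $H'$ be any number larger than the expression in parentheses. By Theorem \ref{thm:pe}, $u/(CH')$ satisfies both hypotheses of Lemma \ref{lem:sup} in this cylinder, for a suitable $C$.
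\end{proof}

The versions in \cite[Section 6]{CD} are stated in $P_1=\{(y,s):|y|^\s-1\le s\le0\}$, in terms of $d=(1+s)^{1/\s}-|y|$. If $d>0$, then $Q_{d/2}(y,s)\subset P_1$, so Theorem \ref{thm:osc} gives the bound $u\le Cd^{-n-\s}$ stated there. Now take $R=1$, $T=2$ and $\eta=1/2$ in Theorem \ref{thm:harnack}, and shift time by one. Then $\rho\ge d$, and we obtain
\[
u(y,s)\le Cd^{-(n+\s)/\e}\big(u(0,1)+\|f\|_{L^1(-1,1)}\big)\quad\text{in }P_1,
\]
with universal $\e$ and $C$, which is the Harnack inequality of \cite{CD}.

\section{Regularity results}\label{sec:reg}

\begin{theorem}[H\"older estimate]\label{thm:holder}
Let $p\in(1,\infty]$, and suppose that $u_t-\cM^+u\le f$ and $u_t-\cM^-u\ge-f$ in $Q_1$. Then, for $X,Y\in B_{1/2}\times(-1/2,0]$,
\[
|u(X)-u(Y)|\le C\dist(X,Y)^\alpha\big(\|u\|_{L^p((-1,0);L^1(\w))}+\|f\|_{L^p(-1,0)}\big).
\]
The constants $\alpha\in(0,1)$ and $C$ depend only on $n,\lambda,\Lambda,\beta$ and $p$.
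\end{theorem}

\begin{proof}
Normalize the sum of the two norms to be at most one. By Theorem \ref{thm:osc} applied to $\pm u$, the function $v:=u\chi_{B_{7/8}}$ satisfies $|v|\le C$ for $t\in(-7/8,0]$. By Lemma \ref{lem:basic}(c), $v$ satisfies both inequalities in $B_{3/4}\times(-7/8,0]$, with $f$ replaced by some $g$ such that $\|g\|_{L^p}\le C$.

Let $X=(x_0,t_0)$ be the later of the two points, and let $r_k:=4^{-k}/8$. It suffices to find $\alpha$, $\Theta$ and closed intervals $I_0\supset I_1\supset\cdots$ such that
\[
v(Q_{r_k}(X))\subset I_k,\qquad|I_k|=\Theta4^{-k\alpha}.
\]
For large $\Theta$ we can choose $I_0$ to contain all the values of $v$. Given $I_0,\dots,I_k$, set
\[
w(x,t):=\frac{v(x_0+r_kx,\,t_0+r_k^\s t)-\min I_k}{|I_k|},\qquad t\in(-1,0].
\]
Then $0\le w\le1$ in $Q_1$. For $4^{i-1}\le|x|<4^i$ with $i\geq1$, the value $w(x,t)$ lies in an interval of length at most $4^{i\alpha}$ which contains $[0,1]$. So its distance to $[0,1]$ is at most $(4|x|)^\alpha-1$. Replacing $w$ by $1-w$ if necessary, we may assume that $w\ge1/2$ on at least half of $B_{1/2}\times(-1,-1/2]$.

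By Lemma \ref{lem:basic}(c), $(w^+)_t-\cM^-w^+\ge-\tilde f$ in $B_{1/2}\times(-1,0]$, where, by H\"older's inequality,
\begin{equation}\label{eq:small}
\int_{-1}^0\tilde f\le C\int_{|z|\ge1}\frac{(4|z|)^\alpha-1}{|z|^{n+1}}\,dz+\frac{C}{\Theta}\,4^{k\alpha}r_k^{1-1/p}.
\end{equation}
Apply Theorem \ref{thm:pe} to $w^+$ with $R=1/2$, $\eta=1/4$ and $s=1/4$, taking as final point any point of $Q_{1/4}$. We find a universal $\theta\in(0,1)$ such that $w+\int\tilde f\ge2\theta$ in $Q_{1/4}$.

Choose $\alpha\le\min(1/2,1-1/p)$ so small that $4^{-\alpha}\ge1-\theta$ and the first term in \eqref{eq:small} is at most $\theta/2$. Choose $\Theta$ so large that the second term is at most $\theta/2$. Neither choice depends on $k$. Then $\theta\le w\le1$ in $Q_{1/4}$, which provides $I_{k+1}$.
\end{proof}

\begin{remark}\label{rmk:p}
The estimate is stated with $p=1$ in \cite[Section 7]{CD}, and it fails there. Take $u(x,t)=\int_{-1}^tf$, where $f\ge0$ is continuous, has integral one and concentrates at $t=-1/4$. The right side stays bounded, while $u$ tends to a step function. M. Kassmann and M. Weidner \cite[Example 5.2]{KW} showed that a tail which is only $L^1$ in time is also an obstruction.
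\end{remark}

\end{document}
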